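\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\At}{\operatorname{At}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\END}{{\mathcal E}nd}
\newcommand{\EXT}{{\mathcal E}xt}
\newcommand{\HOM}{{\mathcal H}om}
\newcommand{\sm}{{\mathrm{sm}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FM}{{\mathfrak M}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CI}{{\mathcal I}}
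\newcommand{\CN}{{\mathcal N}}

\title[Closed 2-forms via the Quot scheme]{Closed 2-forms on moduli spaces of sheaves\\ via the Quot scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov and Markushevich showed that the Yoneda product and the
semiregularity map give closed 2-forms on the smooth locus of any moduli
space of simple sheaves on a smooth complex projective variety. A simpler
proof is given here: the defining formula makes sense over the whole Quot
scheme, which is projective, so the forms are closed by Stokes' theorem.
Their nondegeneracy criterion on a cubic 4-fold and their two symplectic
examples are then derived from a single dimension estimate.
\end{abstract}

\maketitle

\section*{Introduction}

Many moduli spaces of sheaves carry holomorphic 2-forms that are defined point
by point, through a pairing on the tangent spaces $\Ext^1(F,F)$. The model is
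Mukai's form \cite{Muk-1} for sheaves on a K3 or abelian surface. On a smooth
projective moduli space such a form is automatically closed. The noncompact
case has been treated by separate arguments, in varying generality, in
\cite{K}, \cite{Muk-2}, \cite{O'G-1}, \cite{Bot-1}, \cite{Ran}, \cite{HL}.

Kuznetsov and Markushevich \cite{KM} extended the construction to an arbitrary
smooth complex projective variety $Y$ of dimension $n$. To a class
$\omega\in H^{n-q-2}(Y,\Omega_Y^{n-q})$ they attach the pairing
\begin{equation}\label{alpha}
\alpha_\omega(v_1,v_2)=\int_Y\Tr\bigl(\At(F)^q\circ v_1\circ v_2\bigr)\cup\omega,
\qquad v_1,v_2\in\Ext^1(F,F),
\end{equation}
where $\At(F)$ is the Atiyah class. Their main result, \cite[Theorem 2.2]{KM},
says that $\alpha_\omega$ is a closed 2-form on the smooth locus of every
moduli space of stable or simple sheaves on $Y$. The aim of this note is to
give a simpler proof of it, in the same generality (Theorem~\ref{closed}).

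For $q=0$ one can calculate the differential directly, with cocycles or
resolutions, as Bottacin \cite{Bot-2} and, on surfaces, Inaba \cite{In} do.
The proofs known to us for arbitrary $q$, those of \cite{KM} and \cite{Bot-3},
go through the Chern character of a family $\CF$ on $S\times Y$, as does that
of Huybrechts--Lehn \cite{HL} for surfaces. In \cite{KM} this takes three
steps. The class $\Tr\At(\CF)^{q+2}$ is closed for the de Rham differential,
by a separate calculation quoted from \cite{HL}. The $(q+2)$-th power is
expanded, and its factors reordered, to recognize \eqref{alpha} in one of the
K\"unneth components. Finally, Hodge theory on $Y$ shows that the components
are closed individually.

All three steps can be omitted, because the noncompact case reduces to the
compact one. Formula \eqref{alpha} does not require $F$ to be simple, and it
gives a regular 2-form on the base of any flat family. A flat family over an
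affine variety $S$ is induced from a Quot scheme, so it extends to a
projective variety $Z\supset S$. The form therefore extends to $Z$, and a
regular form on a projective variety is closed. The two theorems behind this
are the projectivity of the Quot scheme, which is already needed to construct
the moduli space, and Stokes' formula. We never differentiate the Atiyah
class; we only use that it is defined in families.

Defining the form over a larger base is not a new idea. The description of
the Kodaira--Spencer map as a partial Atiyah class, and the resulting formula
for the 2-form of a family, are taken from \cite[Ch.~10]{HL} and \cite{KM}.
Singular moduli spaces are allowed in \cite{Bot-3}. The closest precedents
are two extension results. O'Grady \cite[1.9]{O'G-2} uses the tautological
quotient on a Quot scheme to carry Mukai's form to a desingularized moduli
space, and de Jong--Starr \cite{dJS} construct their 2-form on projective
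models of spaces of rational curves. We know of no earlier use of such an
extension to prove the general closedness theorem.

The applications in \cite{KM} concern a cubic 4-fold, and these can be
shortened too. We keep the idea of using Beilinson's resolution, which comes
from \cite{Ku} and \cite{KM}, but we compare this resolution with the sheaf of
jets directly. This replaces the theory of the linkage class. It also gives an
estimate that applies to the structure sheaf of a line, so that no mutation
and no auxiliary moduli space are needed for the Beauville--Donagi
variety \cite{BD}.

Section 1 recalls the definitions, and Section 2 proves the closedness
theorem. The rest of the note is about nondegeneracy: Section 3 contains the
criterion on a cubic 4-fold, and Section 4 the two examples.

\section{Preliminaries}

\subsection{Conventions}\label{conv}
We work over $\CC$. Varieties are integral and sheaves are coherent. For a
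possibly singular variety $Z$, we write $\Omega_Z$ for the sheaf of K\"ahler
differentials, $\Omega^p_Z=\wedge^p\Omega_Z$, and $Z^\sm$ for the smooth
locus. The variety $Y$ is smooth and projective of dimension $n$. A
\emph{family} over $Z$ is a $Z$-flat sheaf $\CF$ on $Z\times Y$, with fibers
$\CF_z$. Pullbacks from the factors of a product are often left implicit.

Let $\FM$ be a moduli space of stable or simple sheaves on $Y$. We use only
the fact that universal families exist \'etale locally
(\cite[Theorem 1.21]{Si}, \cite[Theorem 7.4]{AK}). Thus $\FM^\sm$ is covered
by \'etale maps $\tau:S\to\FM^\sm$, where $S$ is a smooth affine variety and
$\tau$ classifies a family $\CF$ over $S$. The differential of $\tau$ is the
Kodaira--Spencer map
$$
KS:T_sS\to\Ext^1(\CF_s,\CF_s)=T_{\tau(s)}\FM .
$$

\subsection{Products and traces}\label{traces}
A family $\CF$ over a projective variety $Z$ has a finite locally free
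resolution $P$. Indeed, the $n$-th syzygy in any locally free resolution is
$Z$-flat and locally free on the fibers, hence locally free
\cite[2.1.7]{HL}. Let $W$ be the external product of a sheaf on $Z$ and a
vector bundle on $Y$. By flatness $P\otimes W$ resolves $\CF\otimes W$, so
$$
\Ext^i(\CF,\CF\otimes W)={\mathbb H}^i(Z\times Y,\END(P)\otimes W).
$$
Composition in the complex $\END(P)$ gives the Yoneda product on these
groups, and the alternating sum of traces gives
$\Tr:\Ext^i(\CF,\CF\otimes W)\to H^i(Z\times Y,W)$. Coefficients that are
differential forms are multiplied by the wedge product. Since $P_z$ resolves
$\CF_z$, products and traces commute with restriction to $\{z\}\times Y$.

\subsection{Atiyah classes}\label{atiyah}
For a variety $T$, let $T^{(2)}\subset T\times T$ be defined by the square of
the ideal of the diagonal, and let $p_1,p_2:T^{(2)}\to T$ be the projections.
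The sequence $0\to\Omega_T\to\CO_{T^{(2)}}\to\CO_T\to0$ is split by $p_2^*$.
Hence for every sheaf $G$ on $T$ it gives an exact sequence
\begin{equation}\label{jets}
0\to G\otimes\Omega_T\to p_{1*}p_2^*G\to G\to0,
\end{equation}
whose class is $\At(G)$. For a family $\CF$ on $Z\times Y$, we can perform
this construction on either factor, with the other as a parameter. We get
$$
a\in\Ext^1(\CF,\CF\otimes\Omega_Y),\qquad
\kappa\in\Ext^1(\CF,\CF\otimes\Omega_Z).
$$
Over $Z^\sm$ both extensions have flat terms, so they restrict to extensions
on the fiber over a smooth point $z$. The first becomes \eqref{jets} for
$\CF_z$. As $p_1^{-1}(z)=\Spec\CO_Z/\fm_z^2$, the second becomes
$$
0\to\CF_z\otimes\fm_z/\fm_z^2\to\CF/\fm_z^2\CF\to\CF_z\to0,
$$
which is the extension defining the Kodaira--Spencer map. So in local
coordinates $z_i$ at $z$,
\begin{equation}\label{fiber}
a|_z=\At(\CF_z),\qquad \kappa|_z=\sum_i v_i\otimes dz_i,
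\quad\text{where } v_i=KS(\partial/\partial z_i).
\end{equation}

\section{Closedness of the 2-forms}

The first lemma is classical. We deduce it from Stokes' formula in the
following form (\cite{Le}, \cite[Ch.~0, Sect.~2]{GH}): if $Z\subset\PP^N$ is
a closed subvariety of dimension $k$ and $\varphi$ is a $C^\infty$ form of
degree $2k-1$ on $\PP^N$, then $\int_{Z^\sm}d\varphi=0$.

\begin{lemma}\label{stokes}
If $Z$ is a projective variety, then every $\beta\in H^0(Z,\Omega^2_Z)$ is
closed on $Z^\sm$.
\end{lemma}

\begin{proof}
We may assume $k=\dim Z\ge3$. Embed $Z$ in $\PP^N$, with Fubini--Study form
$\theta$. Locally $\beta$ is the restriction of a holomorphic form on an open
subset of $\PP^N$. A partition of unity then gives a $C^\infty$ 2-form $b$ on
$\PP^N$ that pulls back to $\beta$ on $Z^\sm$. Hence
$$
0=\int_{Z^\sm}d\bigl(b\wedge d\bar b\wedge\theta^{k-3}\bigr)
=\int_{Z^\sm}d\beta\wedge\overline{d\beta}\wedge\theta^{k-3}.
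$$
The form $d\beta$ has type $(3,0)$. If $f_I$ are its coefficients in a unitary
coframe, the last integrand is $c\sum|f_I|^2\,\theta^k$, where $c\ne0$ depends
only on $k$. So $d\beta=0$.
\end{proof}

Fix $\omega\in H^{n-q-2}(Y,\Omega_Y^{n-q})$. Formula \eqref{alpha} defines a
bilinear form $\alpha_\omega$ on $\Ext^1(F,F)$ for every sheaf $F$ on $Y$.

\begin{lemma}\label{family}
For any family $\CF$ over a projective variety $Z$ there is a section
$\beta\in H^0(Z,\Omega_Z^2)$ whose value at each $z\in Z^\sm$ is, in the
notation of \eqref{fiber},
$$
\beta(z)=\frac12\sum_{i,j}\alpha_\omega(v_i,v_j)\,dz_i\wedge dz_j .
$$
\end{lemma}

\begin{proof}
The class
$$
\tfrac12\Tr(a^q\circ\kappa\circ\kappa)\cup\omega\ \in\
H^n(Z\times Y,\Omega_Z^2\boxtimes\Omega_Y^n)
$$
determines a global section $\beta$ of
$R^n\pr_{Z*}(\Omega_Z^2\boxtimes\Omega_Y^n)
=\Omega^2_Z\otimes H^n(Y,\Omega^n_Y)=\Omega_Z^2$.
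The value $\beta(z)$ is obtained by restricting the class to $\{z\}\times Y$
and integrating over $Y$. Restriction commutes with products and traces, so
\eqref{fiber} gives the formula.
\end{proof}

\begin{theorem}[Kuznetsov--Markushevich]\label{closed}
Let $\FM$ be a moduli space of stable or simple sheaves on a smooth complex
projective $n$-fold $Y$. For every $\omega\in H^{n-q-2}(Y,\Omega_Y^{n-q})$,
the pairings \eqref{alpha} form a regular $2$-form $\alpha_\omega$ on
$\FM^\sm$, and $d\alpha_\omega=0$.
\end{theorem}

\begin{proof}
The assertion is \'etale local. So take $\tau:S\to\FM^\sm$ and $\CF$ as in
\ref{conv}; we must show that $\tau^*\alpha_\omega$ is skew-symmetric, regular
and closed.

Skew-symmetry is the usual consequence of smoothness \cite{Muk-1}. Let
$F=\CF_s$. As $S$ is smooth, any $v\in\Ext^1(F,F)$ extends to a flat
deformation $\CG$ of $F$ over $\CC[t]/(t^3)$. Let $e\in\Ext^1(F,t\CG)$ be the
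class of $\CG$, and $\pi:t\CG\to t\CG/t^2\CG=F$ the projection. Then
$\pi\circ e=v$. Also $v\circ\pi=0$, since $t\CG\cong\CG/t^2\CG$ is the
extension with class $v$. Thus $v\circ v=0$ and $\alpha_\omega(v,v)=0$.

Now we compactify $S$. Since $S$ is affine, there is a surjection
$\CO_S\boxtimes\CO_Y(-m)^{\oplus l}\to\CF$ for some $m$ and $l$. By
Grothendieck's theorem \cite[2.2.4]{HL}, flat families of quotients of
$\CO_Y(-m)^{\oplus l}$ with a given Hilbert polynomial are represented by a
projective scheme $Q$. So $\CF$ is the pullback of the universal quotient by
a morphism $g:S\to Q$. Embed $S$ in ${\mathbb A}^r\subset\PP^r$, and let $Z$
be the closure of the graph of $g$ in $\PP^r\times Q$. Then $Z$ is a
projective variety containing $S$ as an open subset, and the universal
quotient pulls back to a family over $Z$ that extends $\CF$.

Lemma~\ref{family} gives $\beta\in H^0(Z,\Omega_Z^2)$, and
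$\beta|_S=\tau^*\alpha_\omega$ by skew-symmetry. So $\tau^*\alpha_\omega$ is
regular, and it is closed by Lemma~\ref{stokes}.
\end{proof}

\begin{remark}
With $\kappa^p/p!$ in place of $\kappa^2/2$, the same proof shows that the
$p$-forms $\int_Y\Tr(\At(F)^q\circ v_1\circ\dots\circ v_p)\cup\omega$, for
$\omega\in H^{n-q-p}(Y,\Omega_Y^{n-q})$, are closed. The argument needs $Y$
to be projective, as it is in the theorem. It does not address the variant for
bundles on compact K\"ahler manifolds mentioned in passing in \cite{KM}.
\end{remark}

\section{Nondegeneracy on a cubic fourfold}

Let now $Y\subset\PP^5$ be a smooth cubic, and let
$\nu\in\Ext^1(\Omega_Y,\CO_Y(-3))$ be the class of the conormal sequence
\begin{equation}\label{conormal}
0\to\CO_Y(-3)\to\Omega_{\PP^5}|_Y\xrightarrow{\ \rho\ }\Omega_Y\to0.
\end{equation}
Fix an isomorphism $\CO_Y(-3)\cong\Omega_Y^4$. Since
$\HOM(\Omega_Y,\Omega_Y^4)=\Omega^3_Y$, we may view $\nu$ in
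$H^1(Y,\Omega_Y^3)$ and form $\alpha_\nu$, with $q=1$. For a sheaf $F$ on $Y$
put
$$
\epsilon_F=(1_F\otimes\nu)\circ\At(F)\in\Ext^2(F,F(-3)).
$$
The trace is functorial in the coefficients, so
$\alpha_\nu(v_1,v_2)=\pm\int_Y\Tr(\epsilon_F\circ v_1\circ v_2)$. By Serre
duality, composition followed by the trace is a perfect pairing between
$\Ext^3(F,F(-3))$ and $\Ext^1(F,F)$. Hence \emph{$\alpha_\nu$ is nondegenerate
at $F$ if and only if multiplication by $\epsilon_F$ is injective on
$\Ext^1(F,F)$.}

Put $R=\Omega_{\PP^5}(1)|_Y$ and $\CE=R\boxtimes\CO_Y(-1)$, and let $\CI$ be
the ideal of the diagonal $\Delta\subset Y\times Y$. The diagonal of
$\PP^5\times\PP^5$ is cut out by the evaluation map
$\Omega_{\PP^5}(1)\boxtimes\CO(-1)\to\CO$ of \cite{Bei}, which in affine
coordinates is $dx_i\mapsto y_i-x_i$. Its restriction $s:\CE\to\CO_{Y\times Y}$
therefore has image $\CI$, and the induced map $\CE/\CI\CE\to\CI/\CI^2$ is
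$\rho$. Consider the following complexes, both ending in degree $0$, the first
being the Koszul complex of $s$:
$$
K=[\wedge^5\CE\to\dots\to\CE\xrightarrow{\ s\ }\CO_{Y\times Y}],\qquad
C=[\CE/\CI\CE\xrightarrow{\ s\ }\CO_{Y\times Y}/\CI^2].
$$

\begin{lemma}\label{koszul}
The natural projection $K\to C$ is a quasiisomorphism.
\end{lemma}

\begin{proof}
It is a map of complexes because $\wedge^2\CE$ maps into $\CI\CE$. Both
complexes are exact off $\Delta$. Near a point of $\Delta$, which is smooth of
codimension 4, choose a frame $e_1,\dots,e_5$ of $\CE$ such that
$s(e_1),\dots,s(e_4)$ is a regular sequence generating $\CI$. After
subtracting a combination of the others from $e_5$, we have $s(e_5)=0$. Then
$K=K'\oplus(K'\wedge e_5)$, where $K'$ is the Koszul resolution of
$\CO_\Delta$. So the cohomology of $K$ is $\CO_\Delta$ in degree $0$ and
$\CO_\Delta e_5$ in degree $-1$. That of $C$ is the same, with the same
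generators.
\end{proof}

\begin{proposition}\label{estimate}
For every sheaf $F$ on $Y$ there is an exact sequence of vector spaces
$$
\Hom(F,F)\to\Ext^2(F,F(-3))\to V\to\Ext^1(F,F)
\xrightarrow{\epsilon_F}\Ext^3(F,F(-3))
$$
in which
\begin{equation}\label{bound}
\dim V\le\sum_{p=0}^5\sum_j
h^j\bigl(F(-p)\bigr)\cdot h^{j+3-p}\bigl(F(-2)\otimes\wedge^{5-p}R\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi(A)=\mathrm{R}\pr_{1*}(A\otimes^{\mathrm L}\pr_2^*F)$ for a complex
$A$ on $Y\times Y$. The terms of $C$ are supported on $\Delta$ and flat over
the second factor, so
$$
\Phi(C)=[F\otimes\Omega_{\PP^5}|_Y\to p_{1*}p_2^*F].
$$
This is the middle of the four-term sequence obtained by splicing
\eqref{conormal}, tensored with $F$, with \eqref{jets}. The class of that
sequence is $\pm\epsilon_F$, so we have a distinguished triangle
$$
F(-3)[1]\to\Phi(C)\to F\xrightarrow{\pm\epsilon_F}F(-3)[2].
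$$
Applying $\Hom(F,-)$ gives the exact sequence, with $V=\Ext^1(F,\Phi(C))$.

By Lemma~\ref{koszul}, $\Phi(C)\cong\Phi(K)$ is an iterated extension of the
objects
$$
\Phi(\wedge^p\CE[p])=\bigoplus_j\wedge^pR\otimes H^j(F(-p))[p-j],
\qquad 0\le p\le5.
$$
Thus $\dim V\le\sum_{p,j}h^j(F(-p))\dim\Ext^{1+p-j}(F,\wedge^pR)$. As
$\det R=\CO_Y(-1)$, we have $(\wedge^pR)^\vee(-3)\cong(\wedge^{5-p}R)(-2)$,
and Serre duality turns this inequality into \eqref{bound}.
\end{proof}

We now recover the criterion \cite[Theorem 4.3]{KM}.

\begin{theorem}\label{criterion}
Let $\FM$ be a moduli space of stable or simple sheaves on $Y$. The closed
form $\alpha_\nu$ is nondegenerate at each $[F]\in\FM^\sm$ such that
$H^\bullet(F)=H^\bullet(F(-1))=H^\bullet(F(-2))=0$.
\end{theorem}

\begin{proof}
The first factor in \eqref{bound} vanishes for $p\le2$. The Euler sequence and
its exterior square,
$$
0\to R\to\CO_Y^{\oplus6}\to\CO_Y(1)\to0,\qquad
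0\to\wedge^2R\to\CO_Y^{\oplus15}\to R(1)\to0,
$$
show that $F(-2)\otimes\wedge^rR$ has no cohomology for $r\le2$. So the second
factor vanishes for $p\ge3$. Hence $V=0$, and multiplication by $\epsilon_F$
is injective.
\end{proof}

\section{The two examples}

Let $P(Y)$ be the moduli space of those sheaves on $Y$ that are stable rank-2
bundles with $c_1=0$, $c_2=2$ on a smooth hyperplane section. It is smooth of
dimension 10 \cite{MT}.

\begin{theorem}
The form $\alpha_\nu$ is symplectic on $P(Y)$.
\end{theorem}

\begin{proof}
By \cite{Dr} (see also \cite{B}), each of these sheaves has a resolution
$$
0\to\CO_H(-2)^{\oplus6}\to\CO_H(-1)^{\oplus6}\to F\to0
$$
on the hyperplane $H\cong\PP^4$ containing its support. Since $\CO_H(-i)$ has
no cohomology for $1\le i\le4$, Theorem~\ref{criterion} applies.
\end{proof}

The variety $F(Y)$ of lines $\ell\subset Y$ is a smooth 4-fold \cite{BD}. We
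regard it as the moduli space of the sheaves $\CO_\ell$. These do not satisfy
the hypothesis of Theorem~\ref{criterion}, but the estimate \eqref{bound} is
still sufficient.

\begin{theorem}
The form $\alpha_\nu$ is symplectic on $F(Y)$.
\end{theorem}

\begin{proof}
We have $\At(\CO_\ell(1))=\At(\CO_\ell)\otimes1+1\otimes\At(\CO_Y(1))$, and
$\epsilon_{\CO_Y(1)}$ lies in $H^2(\CO_Y(-3))=0$. So
$\epsilon_{\CO_\ell(1)}=\epsilon_{\CO_\ell}\otimes1$, and we may work with
$F=\CO_\ell(1)$.

The Euler sequence gives $R|_\ell\cong\CO_\ell^{\oplus4}\oplus\CO_\ell(-1)$.
Hence $F(-2)\otimes\wedge^{5-p}R$ is a sum of copies of $\CO_\ell(-1)$ and
$\CO_\ell(-2)$, and has cohomology only in degree 1. A nonzero term of
\eqref{bound} thus has $j=p-2$, with $j=0$ or $1$. We find
$$
\dim V\le h^0(\CO_\ell(-1))\cdot6+h^1(\CO_\ell(-2))\cdot4=4.
$$

The normal bundle $\CN$ of $\ell$ in $Y$ has rank 3 and degree 1, and
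$\EXT^1(F,F(-3))=\CN(-3)$. The local-to-global spectral sequence degenerates,
because the $\EXT$ sheaves are supported on a curve. Therefore
$$
\dim\Ext^2(F,F(-3))\ge h^1(\CN(-3))\ge-\chi(\CN(-3))=5.
$$
As $\Hom(F,F)=\CC$, the map $\Ext^2(F,F(-3))\to V$ of
Proposition~\ref{estimate} has rank at least 4, so it is onto. By exactness,
multiplication by $\epsilon_F$ is injective on $\Ext^1(F,F)$. So $\alpha_\nu$
is nondegenerate, and it is closed by Theorem~\ref{closed}.
\end{proof}

\end{document}
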